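# A Singly Exponential Bound for the Differentiable Size of Semi-algebraic Sets

Claude

*Autonomous unpublished manuscript*

**Abstract :** The algebraic lemma of Y. Yomdin and M. Gromov bounds the number of unit $C^r$ charts needed to cover a semi-algebraic subset of $[0,1]^d$, whatever its coefficients. The known proofs eliminate the variables one at a time, and give at best a bound which is doubly exponential in $d$. We prove that a set of dimension $l$ and degree $\delta$ is covered by $(r\delta)^{d^{O(1)}}$ charts of dimension $l$. Our charts are not required to stay inside the set. The proof replaces cylindrical decompositions by linear differential equations along curves.

## 1 Introduction

The algebraic lemma bounds the differentiable size of a semi-algebraic set in terms of three parameters : the smoothness $r$, the degree $\delta$ and the ambient dimension $d$. Polynomial bounds are known in the first two. This paper deals with the third.

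Write $\|\phi\|_r$ for the supremum of the absolute values of the partial derivatives of orders $1,\dots,r$ of the components of $\phi$. An *$r$-chart of dimension $l$* is a $C^r$ map $\phi:\mathbb R^l\to\mathbb R^d$ with $\|\phi\|_r\le 1$. Charts $\phi_i$ *cover* a set if it is contained in $\bigcup_i\phi_i([0,1]^l)$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let $d,r,\delta\ge2$ and $0\le l\le d$. Every semi-algebraic set $A\subset[0,1]^d$ of dimension at most $l$ and degree at most $\delta$ is covered by at most*
$$(r\delta)^{d^C}$$
*$r$-charts of dimension $l$.*

One exponential is necessary. The set $]0,1[\times\{1/k,2/k,\dots,1\}^{d-1}$ has degree at most $kd$ and length $k^{d-1}$, while a chart of dimension $1$ covers a length at most $\sqrt d$.

Y. Yomdin [Y1], [Y2] introduced such parametrizations to prove the entropy conjecture for $C^\infty$ maps, and M. Gromov [Gr] gave the lemma its present form. Complete proofs are due to D. Burguet [Bu] and to J. Pila and A. Wilkie [PW] ; see also [BN2]. R. Cluckers, J. Pila and A. Wilkie [CPW] obtained a bound polynomial in $r$. The closest result to ours is that of G. Binyamini and D. Novikov [BN1], who use $\mathrm{poly}_d(\delta)\,r^l$ charts. Polynomial bounds in larger structures are in [BNZ] and [Ca].

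In these works $d$ is fixed, and for fixed $d$ the bound of [BN1] is better in $r$ than ours. Their proofs rely on cylindrical decompositions, where each elimination of a variable may square the degrees. Such decompositions can be doubly exponential in size [DH]. We know of no earlier singly exponential bound, even for coverings and for fixed $r$.

Theorem 1 is a covering statement, like the definition of the $C^r$-size in [Gr]. The lemma of [Gr] and [Bu] says moreover that the charts are semi-algebraic and take their values in $A$. We do not obtain these two properties with a singly exponential bound. The covering statement is enough for the step which is iterated in Yomdin's theory :

**Corollary 1.** *Let $f:\mathbb R^d\to\mathbb R^d$ be a $C^r$ map with $\|f\|_r\le\Lambda$, where $\Lambda\ge1$ and $d,r\ge 2$. Let $\psi$ be an $r$-chart of dimension $1\le l\le d$. The intersection of $f\circ\psi([0,1]^l)$ with a translate of $[0,1]^d$ is covered by at most $r^{d^{C}}\Lambda^{l/r}$ $r$-charts of dimension $l$, with $C$ absolute.*

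Along an orbit of unit cubes, the number of charts therefore grows at an exponential rate at most $\frac lr\log\Lambda+d^C\log r$. The error term is polynomial in the dimension.

Part 2 contains the algebraic preliminaries. In part 3 we show that it is enough to bound the derivatives of a parametrization at the points to be covered, with no condition on the shape of its domain. Part 4 obtains such bounds away from a discriminant. In part 5 we reduce Theorem 1 to a pointwise statement, Proposition 3. Part 6 contains two lemmas in dimension 1. Proposition 3 is proved by induction in the last part, in three steps :

- the derivatives at a point, in a parametrization not yet chosen, are controlled by the derivatives at *one* other point of the same coordinate curve, by means of a differential equation ;
- this other point is obtained by adding two equations, without eliminating any variable, so that the degrees are multiplied by a fixed factor and are not squared ;
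- after $l$ such moves, suitably chosen, we are far from the discriminant and part 4 applies.

## 2 Étale systems and algebraic functions

We refer to [BCR] for semi-algebraic geometry. A presentation of a semi-algebraic set is a finite union of *basic sets*, each given by polynomial equations and strict inequalities. As in [Bu], the *degree* is the least possible sum of the degrees of the polynomials in a presentation, counted with multiplicities.

**Notations.** A quantity is *moderate* if it is at most $(r\delta)^{d^{O(1)}}$. All $O$-constants are absolute. The letters $K,K_1,\dots$ denote moderate numbers larger than $1$, and $K$ may change from line to line. Raising to the power $d$ preserves moderation, but we may do so only a bounded number of times. In the two inductions on the dimension we therefore give explicit recurrences.

**Definition 1.** An *étale system over $\mathbb R^q$* is given by $k$ polynomials $G=(G_1,\dots,G_k)$ in $n=q+k$ variables $(b,y)\in\mathbb R^q\times\mathbb R^k$. We put
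$$J=\det\partial_yG,\qquad V=\{G=0,\ J\ne0\},\qquad \pi(b,y)=b.$$
It has *size* $(n,D)$ if $\deg G_i\le D$, and *moderate size* if $n\le d^{O(1)}$ and $D$ is moderate. A *function of degree at most $D$* on $V$ is a quotient $P/Q$ of polynomials of degree at most $D$. It is defined where $Q\neq0$.

The *base coordinates* $b$ are local analytic coordinates on $V$, and $\partial_i$, $\partial^\alpha$ denote derivatives in these coordinates. When an equation between functions is added to a system, the denominators are cleared. We use two standard facts.

**(F1)** The fibres of $\pi$ have at most $D^n$ points (Bézout). If $\deg Q\le D$, then $V\cap\{Q\ne0\}$ has at most $(2nD)^{O(n)}$ connected components [Mi].

**(F2)** The operator $J\partial_i$ is a polynomial vector field of degree at most $nD$. Hence a derivative of order $j\ge1$ of $P/Q$ has degree $O(jnD)$, with a power of $QJ$ as denominator. A polynomial of degree $j$ in $\nu$ functions of degree at most $D$ has degree at most $j\nu D$.

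**Lemma 1.** *Let $V$ have size $(n,D)$ and let $f$ be a function of degree at most $D$ on $V$. There are $K_0=(2D)^{O(n)}$ and non-zero real polynomials $R(b,w)$ and $H(b)$ of degree at most $K_0$ such that $R(\pi,f)=0$ and the following holds. Let $f$ be defined at $z$, with $H(\pi z)\ne0$.*

1. *The germ of $f$ at $z$ continues holomorphically along every path of $\mathbb C^q\setminus\{H=0\}$, with at most $K_0$ determinations.*
2. *If this germ is not identically zero, no determination vanishes. Moreover, if the disc $\{b+\tau v:|\tau|<1\}$ avoids $\{H=0\}$, every determination satisfies $\left|\frac{d}{d\tau}\log f(b+\tau v)\right|\le K_0$ at $\tau=0$.*

**Proof :** The complex graph $\{G=0,\ Qw=P,\ QJ\ne0\}$ is a manifold of dimension $q$. By Bézout's inequality, its Zariski closure has degree at most $(D+1)^{n+1}$. Let $R$ be a reduced real equation of the closure of its projection to the $(b,w)$-space. Regard $R$ as a polynomial in $w$, and let $H$ be the product of its discriminant and of its highest and lowest non-zero coefficients. Off $\{H=0\}$ the roots are simple and holomorphic, and only the identically zero root can vanish.

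On a disc as in 2, a non-constant determination takes each value $w_0$ at most $\deg R$ times. Indeed, if $R(\cdot,w_0)$ vanishes on the whole line, then $w_0$ is a constant root, which the other roots avoid. By Bloch's theorem, the image of $\log f$ contains a disc of radius $c\,|(\log f)'(0)|$, with $c>0$ absolute. This disc contains at most $\deg R$ points congruent modulo $2\pi i$, so its radius is $O(\deg R)$. $\square$

**Lemma 2.** *Let $H\ne0$ be a polynomial of moderate degree in $q\le d$ variables. There are moderate numbers $T\in\mathbb N$ and $1/\eta$, depending only on $q$ and on the bound for the degree, and a point $\vartheta\in\{1/T,2/T,\dots,1\}^q$, such that $H$ has no zero in the complex polydisc of centre $\vartheta$ and radius $\eta$.*

**Proof :** Let $\kappa\ge1$ bound the degree. For each non-zero polynomial $P=\partial^\beta H$ and each $i$, discard the grid points $\vartheta$ such that $P$ has a zero at distance less than $1/2T$ from $\vartheta$ on the $i$-th complex coordinate line through $\vartheta$.

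The polynomial $P$ vanishes identically on a proportion at most $\kappa/T$ of these lines, by the Schwartz–Zippel lemma. Each other line loses at most $\kappa$ points. So some point $\vartheta$ remains if $T>2q\kappa(\kappa+1)^q$.

At this point $H\ne0$ and $|\partial_iP|\le2\kappa T|P|$ for all $P$ and $i$. Hence $|\partial^\beta H|\le(2\kappa T)^{|\beta|}|H|$. By Taylor's formula, $\eta=1/(4q\kappa T)$ is suitable. $\square$

## 3 From pointwise bounds to charts

**Definition 2.** Let $V$ be an étale system over $\mathbb R^m$ of size $(n,D)$. Let $Q$ be a polynomial of degree at most $D$ having $0$ as a regular value on $V$. If $X=\{G=0,\ Q\le0\}$ is compact and contained in $V$, we call it a *domain* of dimension $m$ and size $(n,D)$. We write $d_X(z,\tilde z)$ for the infimum of the Euclidean lengths of $\pi\circ\gamma$, over the paths $\gamma$ from $z$ to $\tilde z$ in $X$.

The next lemma is a weak form of K. Kurdyka's decomposition into pieces with the Whitney property [Ku]. The paths may leave the pieces, and this allows a singly exponential count.

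**Lemma 3.** *Every finite subset $S$ of a domain $X$ can be divided into at most $((2n)^nD)^{O(n^2)}$ classes, on each of which $d_X(z,\tilde z)\le(21n)^m|\pi z-\pi\tilde z|$.*

**Proof :** We argue by induction on $m$. For $m=0$ each of the at most $D^n$ points is a class. Let $m\ge1$.

*The boundary.* Put $\nu_i=J\partial_iQ$. The vector $\nu$ does not vanish on $\partial X=\{G=Q=0\}$. Choose a regular value $c_i\in]1/2m,1/m[$ of $\nu_i^2/|\nu|^2$ on $\partial X$. The sets
$$X_i=\{G=Q=0,\ c_i|\nu|^2-\nu_i^2\le0\}$$
cover $\partial X$. Each is a domain of dimension $m-1$ and size $(n,2nD)$, over the base coordinates other than $b_i$. On it, $d_X\le\sqrt{2m}\,d_{X_i}$.

*The interior.* Let $R(z)=d_X(z,\partial X)$. Segments issued from $\pi z$ lift to $X$ until they reach the boundary. Hence $R(z)$ is finite and attained, and $\pi$ maps the ball $B(z,R(z))$ isometrically onto a Euclidean ball.

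Go through the interior points of $S$ by decreasing $R$. Keep a point as a *centre* if it lies in no ball $B(z_i,R_i/10)$, where $z_i$ is an earlier centre and $R_i=R(z_i)$. Attach each interior point of $S$ to a centre whose ball contains it. For $i<j$, say that $z_i$ *conflicts* with $z_j$ if $|\pi z_i-\pi z_j|<R_i/2$.

In that case $B(z_i,R_i/2)$ contains a point $w$ above $\pi z_j$, and $R_i/2<R(w)<3R_i/2$. For given $j$ and $w$, the corresponding $z_i$ lie in $B(w,R(w))$ and are $R(w)/15$-separated, so there are at most $31^m$ of them. We can therefore label the centres in turn with $31^mD^n+1$ labels, so that conflicting centres get different labels. An interior point of $S$ gets the label of its centre. Boundary points get one further label.

*The classes.* For $z\in S$ choose $z^*\in\partial X$ at distance $R(z)$, and $i$ with $z^*\in X_i$. The class of $z$ is given by its label, by $i$, and by the class of $z^*$ in $X_i$.

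Let $z,\tilde z$ be in the same class, and put $a=|\pi z-\pi\tilde z|$. If they are attached to the same centre, then $d_X(z,\tilde z)=a$. If they are attached to $z_i$ and $z_j$ with $i<j$, then $a\ge R_i/2-R_i/5$, whence $R(z),R(\tilde z)\le4a$. This also holds for boundary points. In these last two cases $|\pi z^*-\pi\tilde z^*|\le9a$, and
$$d_X(z,\tilde z)\le8a+\sqrt{2m}\,(21n)^{m-1}\,9a\le(21n)^ma.$$

All the degrees met in the induction are at most $D_*=(2n)^nD$. Each step multiplies the number of classes by at most $n(31^nD_*^n+2)$. $\square$

**Proposition 1.** *Let $V$ be an étale system of moderate size over $\mathbb R^l$, $1\le l\le d$, and let $\Phi:V\to\mathbb R^d$ be a coordinate projection. Let $S\subset V$ be finite, with $\pi(S)\subset[-1,1]^l$ and*
$$|\partial^\alpha\Phi_a|\le K^{|\alpha|}\ \text{ on } S,\qquad 1\le a\le d,\quad 1\le|\alpha|\le r+1.$$
*Then $\Phi(S)$ is covered by a moderate number of $r$-charts of dimension $l$. The bound does not depend on $S$.*

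**Proof :** Add a variable $y_0$ and the equation $y_0J=1$. Then $V$ is the whole zero set of its equations, and the derivatives of $\Phi$ are polynomials. Put
$$Q=K^{-2r-2}\sum_{a,\ |\alpha|=r+1}(\partial^\alpha\Phi_a)^2+\epsilon_0|z|^2-c.$$
Here $\epsilon_0>0$ is so small that $\epsilon_0|z|^2\le1$ on $S$. The number $c>d(r+2)^l+1$ is moderate, and is chosen so that $0$ is a regular value. We get a domain $X\supset S$ on which the derivatives of order $r+1$ are at most $K_1^{r+1}$, with $K_1\ge K$.

Divide $S$ according to Lemma 3, and then according to a subdivision of $[-1,1]^l$ into cubes of side $\epsilon/K_1$, where $1/\epsilon$ is a moderate number chosen below. It is enough to cover each part by one chart. So we assume that $S$ is one part, and we rescale its cube to $[0,1]^l$. The derivatives of order $j\le r$ are now at most $\epsilon^j$ on $S$, and those of order $r+1$ are at most $\epsilon^{r+1}$ on $X$.

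Let $T_z$ be the Taylor polynomial of order $r$ of $\Phi$ at $z\in S$. Along a path of length $\ell$ issued from $z$, descending induction on $|\alpha|$ gives $|\partial^\alpha(\Phi-T_z)|\le\epsilon^{r+1}(\sqrt l\,\ell)^{r+1-|\alpha|}$. Apply this to the paths given by Lemma 3, and expand $T_{\tilde z}-T_z$ at $\pi\tilde z$. If $x$ is within distance $R$ of both $\pi z$ and $\pi\tilde z$ in the sup norm, we get
$$|\partial^\alpha(T_{\tilde z}-T_z)(x)|\le BR^{r+1-|\alpha|},\qquad B=e^l(K_2\epsilon)^{r+1}.\tag{1}$$

It remains to carry out H. Whitney's extension [Wh] with explicit constants. Let $\chi$ be the convolution of the indicator of $[-\frac12,\frac12]$ with $r+2$ normalized indicators of the centred interval of length $1/(r+2)$. It is supported in $[-1,1]$, its integer translates add up to $1$, and $|\chi^{(j)}|\le(2r+4)^j$ for $j\le r$. The function
$$\omega(x)=\prod_i\big(\chi(x_i-1)+\chi(x_i)+\chi(x_i+1)\big)$$
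equals $1$ on $[-1,1]^l$, is supported in $[-2,2]^l$, and satisfies $|\partial^\alpha\omega|\le(2r+4)^{|\alpha|}$.

Let $L_k$ be the set of points of $2^{-k}\mathbb Z^l$ within distance $2^{-k}$ of $\pi(S)$ in the sup norm. For $a\in L_k$ put $\chi_{k,a}(x)=\prod_i\chi(2^k(x_i-a_i))$. If $k\ge1$, put $P_{k,a}=T_z$ for some $z\in S$ with $|\pi z-a|_\infty\le2^{-k}$. Put $P_{0,a}=T_{z_0}$ for a fixed $z_0\in S$. Define
$$E_k=\sum_{a\in L_k,\ b\in L_{k-1}}\chi_{k,a}\,\chi_{k-1,b}\,(P_{k,a}-P_{k-1,b}),$$
$$\phi(x)=\Phi(z_0)+\omega(\epsilon x)\big(T_{z_0}(x)-\Phi(z_0)\big)+\sum_{k\ge1}E_k(x).$$

At each point at most $4^l$ terms of $E_k$ are non-zero, and (1) applies to them with $R=4\cdot2^{-k}$. Hence
$$|\partial^\alpha E_k|\le4^lB(16r+36)^{r+1}2^{-k}\qquad\text{for }|\alpha|\le r.$$
The derivatives of order $j\geq1$ of the middle term of $\phi$ are at most $e^{3l}((2r+5)\epsilon)^j$. So $\|\phi\|_r\le1$ for a moderate choice of $1/\epsilon$. At $x=\pi z$ with $z\in S$, the series telescopes, and (1) gives
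$$\phi(x)=\lim_k\sum_a\chi_{k,a}(x)P_{k,a}(x)=\Phi(z).\qquad\square$$

## 4 Monomial coordinates

For $\lambda^0\in]0,\infty[^p$ we put $P(\lambda^0,\eta)=\{\lambda\in\mathbb C^p:|\lambda_i/\lambda_i^0-1|<\eta\text{ for all }i\}$. In the next proof, the use of hyperbolic geometry on long annuli is borrowed from [BN1], and the power substitution from [CPW].

**Proposition 2.** *Let $V$ be an étale system of moderate size over $\mathbb R^p$, $1\le p\le d$, with base coordinates $\lambda$. Let $(F_a)$ be a moderate number of functions of moderate degree on $V$. There is a non-zero real polynomial $\Delta(\lambda)$ of moderate degree with the following property.*

*Let $\eta<1/2$ have a moderate inverse. There is a moderate number of maps*
$$u=(u_1,\dots,u_p),\qquad u_i=(c_i\lambda^{\gamma_i})^{1/M},$$
*where $c_i>0$, $M$ is a moderate integer, and the $\gamma_i\in\mathbb Z^p$ are independent with moderate entries, such that the following holds. Let $z\in V$, with $\lambda^0=\pi z\in]0,\infty[^p$ and $|F_a(z)|\le1$ for all $a$. If $\Delta$ has no zero in $P(\lambda^0,\eta)$, then one of these maps satisfies*
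$$u(\lambda^0)\in]0,1]^p\qquad\text{and}\qquad|\partial_u^\alpha F_a(z)|\le K^{|\alpha|}\ \text{ for }|\alpha|\le r.$$

**Proof :** Let $\Delta=\sum c_\alpha\lambda^\alpha$ be the product of the polynomials $H$ given by Lemma 1 for all the functions $F_a-2$ and $F_a-3$. Let $\kappa\geq1$ bound its degree. Fix $z$ as in the statement and $F=F_a$, and write $P(\eta)=P(\lambda^0,\eta)$. By Lemma 1 there is $\eta_1\le\eta/2$, with moderate inverse, such that
$$|F|\le3/2\quad\text{and}\quad|\lambda_j\partial_jF|\le K\qquad\text{on }P(\eta_1).\tag{2}$$

*Choice of the coordinates.* Consider the following affine functions of $\xi=\log\lambda$ : the $\xi_j$, and the functions
$$\ell_{\alpha\beta}=\log|c_\alpha/c_\beta|+(\alpha-\beta)\cdot\xi$$
for distinct monomials of $\Delta$. Give each such function $\ell$ the weight $w(\ell)=1+|\ell(\log\lambda^0)|$. Choose $\ell_1,\dots,\ell_p$ among them so as to maximize $|\det(\nabla\ell_i/w(\ell_i))_i|$.

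Put $w_i=w(\ell_i)$ and $q=|\det(\nabla\ell_i)_i|$, so that $1\le q\le p!\,\kappa^p$. Define vectors $e_i$ by $\nabla\ell_j\cdot e_i=q$ if $j=i$, and $0$ otherwise. They have moderate integer entries. By Cramer's rule and maximality, every $\ell$ in the family satisfies
$$|\nabla\ell\cdot e_i|\le q\,w(\ell)/w_i.\tag{3}$$

*A lower bound for $\Delta$.* Let $c_\beta\lambda^\beta$ be the largest monomial of $\Delta$ at $\lambda^0$. Factor $\Delta$ on the complex lines through $\lambda^0$. We get $|\Delta|\ge2^{-\kappa}|\Delta(\lambda^0)|$ on $P(\eta/2)$, and $|\Delta|\le(3/\eta)^\kappa|\Delta(\lambda^0)|$ on the torus $|\lambda_j|=\lambda^0_j$. By Cauchy's inequality the second bound also holds for $|c_\beta(\lambda^0)^\beta|$. Therefore
$$|\Delta(\lambda)/c_\beta\lambda^\beta|\ge(\eta/12)^\kappa\qquad\text{on }P(\eta/2).\tag{4}$$

*Decay of the first derivatives.* Fix $i$ and $\lambda\in P(\eta_1)$, and put $S=w_i/2q$. Consider the curve $\tau\mapsto\lambda e^{\tau e_i}$ (coordinatewise product) on the strip $|\mathrm{Re}\,\tau|<S$.

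A term $c_\alpha\lambda^\alpha/c_\beta\lambda^\beta$ varies along this curve only if the integer $(\alpha-\beta)\cdot e_i$ is non-zero. In that case (3) gives $w(\ell_{\alpha\beta})\ge2S$, and it shows that the term stays below
$$2^\kappa e^{1-w(\ell_{\alpha\beta})/2}\le2^\kappa e^{1-S}.$$
By (4), $\Delta$ does not vanish on the curve if $S$ exceeds a moderate number $S_0$.

Assume $S\ge S_0$. Then $F$ continues to a holomorphic function $f(\tau)$ on the strip. It omits the values $2$ and $3$, and it has a period $2\pi\sqrt{-1}\,\nu$ with $1\le\nu\le K_0$. By the Schwarz–Pick lemma, the closed curve $f([0,2\pi\sqrt{-1}\,\nu])$ has length $O(\nu/S)$ in the hyperbolic metric of $\mathbb C\setminus\{2,3\}$. It starts in the fixed compact disc of radius $3/2$. After increasing $S_0$, it is therefore contractible, and we may also assume $S_0\ge K_0$.

So $f$ lifts, through a universal covering, to a map $g$ into the unit disc, with the same period and with $g(0)=0$. In the expansion $g=\sum g_ke^{k\tau/\nu}$ we have $|g_k|\le e^{-|k|S/\nu}$. The derivative of the covering at $0$ is bounded by an absolute constant, since $|f(0)|\le3/2$. Hence $f'(0)=O(e^{-S/K_0})$.

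Now $f'(0)=q\,\partial F/\partial\ell_i$. Using (2) when $S<S_0$, we obtain in all cases
$$|\partial F/\partial\ell_i|\le Ke^{-w_i/K_1}\quad\text{on }P(\eta_1),\qquad K_1=2\,p!\,\kappa^pS_0.\tag{5}$$

*Conclusion.* Take $M=\lceil rK_1\rceil$ and $u_i=\exp(\pm\ell_i/M)$, the sign being such that $u_i^0=u_i(\lambda^0)\le1$. Then $u_i^0\ge e^{-w_i/M}$. The branch of $\lambda(u)$ through $\lambda^0$ maps a polydisc $P(u^0,1/K)$ into $P(\eta_1)$.

Given $\alpha\ne0$ with $|\alpha|\le r$, take $i$ with $\alpha_i>0$ and $w_i$ as large as possible. By (5) and Cauchy's inequalities for $\partial F/\partial u_i$,
$$|\partial^\alpha_uF(z)|\le K^{|\alpha|}e^{-w_i/K_1}(u^0)^{-\alpha}\le K^{|\alpha|}e^{-w_i/K_1+rw_i/M}\le K^{|\alpha|}.$$
The number of choices for the $\ell_i$ and the signs is moderate. $\square$

## 5 Proof of Theorem 1

We first state the technical proposition, and then deduce Theorem 1 and Corollary 1 from it.

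Let $\Bbbk\subset\mathbb R$ be a countable field containing the coefficients of an étale system $V$. A point of $V$ is *generic* if its base coordinates are algebraically independent over $\Bbbk$. Generic points are dense in $V$. Their projections avoid every semi-algebraic subset of the base which is defined over $\Bbbk$ and has empty interior.

**Proposition 3.** *Let $V\subset\mathbb R^d$ be an étale system over $\mathbb R^l$ of size $(d,2\delta)$, with $l\geq1$. There is a moderate number of étale systems $Z$ over $\mathbb R^l$, of moderate size, each with a coordinate projection $\Phi:Z\to\mathbb R^d$, such that the following holds. Every generic point of $V\cap[-2,2]^d$ is equal to $\Phi(\zeta)$, for some $Z$ and some $\zeta\in Z$ with*
$$\pi\zeta\in[-1,1]^l\qquad\text{and}\qquad|\partial^\alpha\Phi_a(\zeta)|\le K^{|\alpha|}\ \text{ for }1\le|\alpha|\le r.$$

**Proof of Theorem 1 :** The case $l=d$ is trivial, and the case $l=0$ follows from the bound of [Mi] on the number of connected components. Let $1\le l<d$.

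The set $A$ is a union of at most $\delta$ basic sets, so we assume that it is basic. It is then open in $\{P=0\}$, where $P\ge0$ is the sum of the squares of its equations. The points near which $A$ is a submanifold are dense in $A$. Each of them is isolated in its fibre for one of the coordinate projections onto $\mathbb R^l$, of which there are at most $2^d$. So we fix a projection $(x,y)\mapsto x$, and we cover the set $A'$ of points of $A$ which are isolated in their fibre. This is enough, since the set covered by finitely many charts is closed.

Let $S\subset A'$ be finite. For $(x,y)\in S$, the point $y$ is a strict local minimum of $P(x,\cdot)$. For small $c\in\mathbb R^{d-l}$, the function $y'\mapsto P(x,y')-c\cdot y'$ therefore has a critical point close to $y$. By Sard's theorem, we choose $c$ to be a regular value of the finitely many maps $\partial_yP(x,\cdot)$. These critical points then belong to the étale system $V$ defined by $\partial_yP=c$. Moving them slightly in $V$, we get a set $\tilde S$ of generic points, as close to $S$ as we wish.

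Apply Proposition 3 with $r+2$ and Proposition 1 with $r+1$. The set $\tilde S$ is covered by $N$ $(r+1)$-charts, where $N$ is moderate and does not depend on $S$ or on $c$. We may assume that each of them maps some point of $[0,1]^l$ into $[-2,2]^d$.

We conclude by a limit, as in [Bu]. Let $S$ increase to a dense subset of $A'$ while the distance from $\tilde S$ to $S$ tends to $0$. By Ascoli's theorem, along a subsequence the $N$ charts converge in $C^r$ on compact sets. The limits are $r$-charts, and they cover $A'$. $\square$

**Proof of Corollary 1 :** We may assume that the cube is $[0,1]^d$. A derivative of order $j\le r$ of a composition is a sum of at most $(d+r)^j$ products of derivatives. Cut $[0,1]^l$ into $k^l$ cubes, with $k=\lceil2l(d+r)\Lambda^{1/r}\rceil$, and rescale one of them to $[0,1]^l$. The derivatives of order $r$ of $f\circ\psi$ are then at most $(2l)^{-r}$.

Thus $f\circ\psi=P+E$, where $P$ is a polynomial map of degree less than $r$, and $|\partial^\alpha E|\le1$ on $[-2,2]^l$ for $|\alpha|\le r$. Apply Theorem 1 to
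$$\{(x,(P(x)+\mathbf 1)/3):\ x\in[0,1]^l,\ P(x)\in[-1,2]^d\}\subset[0,1]^{l+d},$$
where $\mathbf 1=(1,\dots,1)$. This set has degree at most $2^{O(d)}r$, so we get $r^{d^{O(1)}}$ charts $(\phi_i,\tilde\phi_i)$.

With $\omega$ as in part 3, the maps $3\tilde\phi_i-\mathbf 1+(\omega E)\circ\phi_i$ cover the required set. Their derivatives of order $j\geq1$ are at most $(dr)^{O(j)}$. A last linear subdivision into $(dr)^{O(l)}$ cubes turns them into $r$-charts. $\square$

## 6 Two lemmas in dimension 1

In [Gr] and [Bu], a transverse derivative is controlled on a segment by parametrizing the point where it is largest. This point depends on the derivative and on the parametrization. The next lemma controls a whole linear space of functions from a single point. It rests on the classical factorization of a differential operator by Wronskians [Po].

**Lemma 4.** *Let $e_1,\dots,e_\kappa$ be analytic on an interval $I$, with $\kappa\le L$. Assume that the Wronskians $W_i=W(e_1,\dots,e_i)$ do not vanish. Put $W_0=1$ and $g_i=\log|W_i/W_{i-1}|$. Assume that $\rho>0$ satisfies*
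$$\rho^k|g_i^{(k)}|\le2\ \text{ on } I,\qquad1\le k\le L,\quad 1\le i\le\kappa.$$
*Let $t_0,t'\in I$ and $s\ne0$ satisfy $|t_0-t'|\le|s|\le\rho/4L^2$. Then every linear combination $f$ of the $e_i$ satisfies*
$$|f(t_0)|\le21\max_{0\le j<L}|s^jf^{(j)}(t')|.$$

**Proof :** Put $f_0=f$ and $f_i=f_{i-1}'-g_i'f_{i-1}$. By induction, $f_i=W(e_1,\dots,e_i,f)/W_i$, since both sides are given by monic operators of order $i$ which annihilate $e_1,\dots,e_i$. In particular $f_\kappa=0$.

For $i<\kappa$, let $\mu_i=\max_{j<L-i}|s^{i+j}f_i^{(j)}(t')|$. Leibniz's formula gives
$$\mu_i\le\Big(1+\sum_{k\ge0}2L^k(|s|/\rho)^{k+1}\Big)\mu_{i-1}\le(1+1/L)\,\mu_{i-1}.$$
So the vector $Y=(s^if_i)_{i<\kappa}$ satisfies $|Y(t')|_\infty\le e\mu_0$. On $I$ we have $Y_{i-1}'=g_i'Y_{i-1}+Y_i/s$, with $Y_\kappa=0$, whence $|Y'|_\infty\le2|Y|_\infty/|s|$. By Gronwall's lemma, $|f(t_0)|\le e^3\mu_0$. $\square$

The second lemma chooses the point $t'$. In its first case we cut at a level of a differential expression, as E. Bombieri and J. Pila do on plane curves [BP]. Its second case arises when $h$ behaves like a power of $t$, so that no such level is met.

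**Lemma 5.** *Let $\kappa\ge1$ and $0<\epsilon<1$. There is $\Gamma_0=(2\kappa)^{O(1)}/\epsilon$ with the following property. Let $h>0$ be analytic on $I=[t_0,t_1]$. Assume that $h$ satisfies a non-zero polynomial equation $R(t,h)=0$ of degree at most $\kappa$, and that $|\log(h(t_1)/h(t_0))|=\epsilon$. Put $\sigma=h/h'$. For every $\Gamma\ge\Gamma_0$, one of the following holds :*

- *(a) there is $t'\in I$ with $h'(t')\ne0$ and $|\sigma'(t')|=\Gamma$ ;*
- *(b) $h'$ does not vanish on $I$, the function $s=-|\sigma|/2\Gamma$ satisfies $|s'|\le1/2$ and $|s|\le2|I|$ on $I$, and for every $v\in]0,1]$ there is $t'\in I$ with $t_0=t'+v\,s(t')$.*

**Proof :** We may assume $R$ irreducible. Regard $R=0$ as an étale system over the $h$-axis ; it contains all but finitely many points of the graph of $h$. Apply Lemma 1 to the function $\sigma=h\,dt/dh$. The interval $h(I)$ contains an open set of points $y$ at distance at least $y\epsilon/(2\kappa)^{O(1)}$ from the zeros of $H$. Since $\sigma'=h\,d(\log\sigma)/dh$, we find a point of $I$ where $h'\ne0$ and $|\sigma'|<\Gamma_0$. We also require $\Gamma_0>1/\epsilon$.

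Assume that (a) fails. On the largest subinterval around this point on which $h'\ne0$, we have $|\sigma'|<\Gamma$. So $\sigma$ is bounded there, and $h'=h/\sigma$ cannot vanish at its ends. This subinterval is therefore $I$, and $|s'|\le1/2$ on $I$.

If $|s(t_1)|>|I|$, then $|\sigma|\ge\Gamma|I|$ on $I$. This gives $\epsilon=\int_Idt/|\sigma|\le1/\Gamma$, which is false. Hence $|s(t_1)|\le|I|$, and $|s|\le2|I|$ on $I$. Finally, $t+v\,s(t)$ is less than $t_0$ at $t_0$ and at least $t_0$ at $t_1$. $\square$

## 7 Proof of Proposition 3

Put $L=(r+1)^{d+1}$ and $L_1=L+r$.

**Definition 3.** A *configuration* is an étale system $V$ with base coordinates $(\lambda,x)\in\mathbb R^p\times\mathbb R^m$, $p+m\le l$, together with a finite list $F=(F_a)$ of functions on $V$ which contains a non-zero constant multiple of each $x_i$. All the coefficients lie in $\Bbbk$. Its *complexity* is at most $(n,D,\nu)$ if $V$ has size $(n,D)$ and $F$ consists of at most $\nu$ functions of degree at most $D$.

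A point $z\in V$ is *admissible* if it is generic, its coordinates $\lambda_i$ are positive, and the $F_a$ are defined at $z$ with $|F_a(z)|\le1$.

### Removal of one coordinate

Assume $m\ge1$ and write $x=(x',t)$, with $t=x_m$.

**Lemma 6.** *Let $(V,F)$ have complexity at most $(n,D,\nu)$. There are $D'=(n\nu L)^{O(1)}D$ and at most $(D')^{O(n)}$ configurations $(V',F')$, called its successors, of complexity at most $(n+2,D',(L_1+1)\nu)$. Each has a coordinate projection $V'\to V$ and a function $s$ of degree at most $D'$. Its base coordinates are either $(\lambda,x')$, in which case it is of kind (a), or $(\lambda,\lambda_{p+1},x')$, in which case it is of kind (b).*

*To each admissible $z\in V$ one can assign a successor such that, for some $v\in[-1,1]$ in kind (a), and for every rational $v\in]0,1]$ in kind (b), there is an admissible $z'\in V'$ with the following properties.*

1. *The points $z$ and $z'$ have the same coordinates $(\lambda,x')$, and $t(z)=t(z')+v\,s(z')$.*
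2. *Let $\psi:(\mathbb R^q,u_0)\to(V',z')$ be any analytic germ. Let $\phi(u,w)$ be the germ at $(u_0,v)$ of the map into $V$ which has value $z$ at this point, has the same coordinates $(\lambda,x')$ as $\psi(u)$, and has $t$-coordinate $t(\psi(u))+w\,s(\psi(u))$. Then for $|\alpha|+j\le r$,*
$$|\partial_u^\alpha\partial_w^j(F_a\circ\phi)(u_0,v)|\le42\max_b|\partial^\alpha(F'_b\circ\psi)(u_0)|.$$
3. *In kind (b), the equations of $V'$ are also étale over $(\lambda,x)$ at $z'$. In these coordinates, $|\partial_ts|\le1/2$ and $|s\,\partial_t\log\lambda_{p+1}|\ge(D')^{-O(n)}$ at $z'$.*

**Proof :** We construct the successor from $z$, and count the possibilities at the end.

*Wronskians.* Let $Q$ be the product of $J$ and of the denominators of the $F_a$, and let $V^0=V\cap\{Q\ne0\}$. Since $z$ is generic, a function over $\Bbbk$ which is defined on $V^0$ and vanishes at $z$ vanishes near $z$. It therefore vanishes on the connected component of $z$ in $V^0$.

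For each $a$, list in a fixed order the functions
$$t^i\,\partial^\beta F_a,\qquad i\le r,\quad|\beta|\le r,\tag{6}$$
where $\beta$ involves all the base coordinates. There are at most $L$ of them. Go through the list, and keep a function if the Wronskian, with respect to $\partial_t$, of the functions already kept followed by this one is non-zero at $z$. Call these Wronskians $W_{a,1},W_{a,2},\dots$, and put $W_{a,0}=1$.

The selection depends only on the component of $z$ in $V^0$. Consider an arc of this component on which $(\lambda,x')$ is constant and the $W_{a,i}$ do not vanish. On such an arc, every function (6) is a linear combination, with constant coefficients, of those which were kept.

*The scale.* Call *potentials* the functions $F_a$ and $\log|W_{a,i}/W_{a,i-1}|$. Their derivatives are functions on $V$ in the sense of Definition 1. Choose a potential $g_*$ and $1\le k_*\le L_1$ which maximize $|\partial_t^kg(z)|^{1/k}$. The maximum is positive, because $F$ contains a multiple of $t$.

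Add a variable $\rho$ and the equation $\rho^{k_*}\partial_t^{k_*}g_*=\pm1$, with the sign of $\partial_t^{k_*}g_*(z)$. This gives an étale system $V^+$ over the same base. Lift $z$ to $V^+$ with $\rho=\rho_0>0$. Then $\rho_0^k|\partial_t^kg(z)|\le1$ for all potentials $g$ and all $1\le k\le L_1$.

*The arc.* The following functions on $V^+$ are positive at $z$ :
$$1+|\cdot|^2+Q^{-2},\qquad\rho,\qquad(W_{a,i}/W_{a,i-1})^2,\qquad2+F_a,\qquad2+\rho^k\partial_t^kg.\tag{7}$$
Here $|\cdot|$ is the Euclidean norm of the point of $V$, $g$ is any potential and $1\le k\le L_1$.

Put $\epsilon=1/(320L_1^3)$ and $t_0=t(z)$. Follow the curve $\gamma(t)$, $t\ge t_0$, issued from $z$ with $(\lambda,x')$ constant, as long as the logarithms of all the functions (7) stay within $\epsilon$ of their initial values. The curve remains in a compact set on which $Q$, $\rho$ and the $W_{a,i}$ do not vanish, so it can be continued. Each function $\rho_0^k\partial_t^kg$, $0\le k\le L_1$, stays within $10L_1\epsilon$ of its initial value.

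In particular $\rho_0^{k_*}|\partial_t^{k_*}g_*|\ge1/2$. Integrating, and using the case $k=k_*-1$, we get $(t-t_0)/2\rho_0\le10L_1\epsilon$. So there is a first time $t_1$ at which the logarithm of some function $h$ of the list (7) has changed by exactly $\epsilon$. On $I=[t_0,t_1]$ we have
$$|I|\le\rho_0/16L^2,\qquad\rho_0/2\le\rho\le2\rho_0,\qquad|F_a|\le2,\qquad\rho_0^k|\partial_t^kg|\le2\quad(1\le k\le L_1).\tag{8}$$

Every function in this proof is obtained by a bounded number of successive operations as in (F2) and of divisions. Each of these multiplies the degree by $(n\nu L)^{O(1)}$. This defines $D'$.

*The successor.* By Lemma 1 over the $t$-axis, $h\circ\gamma$ satisfies an equation of degree $(D')^{O(n)}$. Let $\Gamma_0=(D')^{O(n)}$ be given by Lemma 5, and put $\sigma=h/\partial_th$. The function $\partial_t\sigma$ has finitely many critical values on $V^+$. Choose a rational $\Gamma\in[\Gamma_0,\Gamma_0+1]$, depending only on $V^+$ and $h$, such that $\pm\Gamma$ are regular values. Apply Lemma 5.

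In case (a), let $z'=\gamma(t')$. Define $V'$ by adding to $V^+$ the equation $\partial_t\sigma=\pm\Gamma$ satisfied by $z'$, with base $(\lambda,x')$. This equation defines a smooth hypersurface of $V^+$. The critical values of its projection to the new base form a semi-algebraic set over $\Bbbk$, with empty interior by Sard's theorem. Since $(\lambda,x')$ is generic, the new system is étale at $z'$, and $z'$ is generic. Put $s=\rho/8L^2$. By (8), $v=(t_0-t')/s(z')$ lies in $[-1,1]$.

In case (b), define $V'$ by adding to $V^+$ a variable $\lambda_{p+1}$ and the equation $\lambda_{p+1}=h$, with base $(\lambda,\lambda_{p+1},x')$. Put $s=\pm\sigma/2\Gamma$, the sign making $s$ negative on $I$. For rational $v$, take $t'$ as in Lemma 5, and let $z'$ be the point above $\gamma(t')$. The system is étale at $z'$ because $\partial_th\ne0$. So $z'$ is algebraic over $\Bbbk(\lambda,\lambda_{p+1},x')$, and so is $t_0=t'+v\,s(z')$. This field therefore has transcendence degree $p+m$ over $\Bbbk$, which means that $z'$ is generic. Property 3 holds, since $|s\,\partial_t\log h|=1/2\Gamma$.

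In both cases property 1 holds, and
$$s(z')\neq0,\qquad |t_0-t'|\le|s(z')|\le\rho_0/4L^2.\tag{9}$$
Let $F'$ consist of the functions $\frac12s^j\partial_t^jF_a$, $0\le j\le L_1$, the derivatives being taken on $V$. By (8) and (9), $z'$ is admissible.

The successor is determined by the component of $V^0$, by $g_*$, $k_*$ and $h$, by its kind, and by two signs. By (F1), there are at most $(D')^{O(n)}$ possibilities.

*Property 2.* Since $V$ is étale along $\gamma$, the germ $\phi$ extends analytically along the segment from $(u_0,v)$ to $(u_0,0)$. Moreover $\phi(u,0)$ is the image of $\psi(u)$ in $V$. Put
$$f(w)=\partial_u^\alpha\partial_w^j(F_a\circ\phi)(u_0,w).$$
The base coordinates of $\phi$ are affine in $w$. By the chain rule, $f$ is a linear combination with constant coefficients of the functions
$$w^i\,(\partial^\beta F_a)\big(\gamma(t'+w\,s(z'))\big),\qquad i\le r,\quad|\beta|\le r.$$
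We need no bound on these coefficients. As a function of $t=t'+w\,s(z')$, $f$ lies in the span of the functions (6). By (8) and (9), Lemma 4 applies with $\rho_0$, and gives $|f(v)|\le21\max_{k<L}|f^{(k)}(0)|$. Finally
$$f^{(k)}(0)=\partial_u^\alpha\big[(s^{j+k}\partial_t^{j+k}F_a)\circ\psi\big](u_0),$$
and $s^{j+k}\partial_t^{j+k}F_a$ is twice a function of the list $F'$. $\square$

### Growth of the complexity

Start from the system $V_0=V$ of Proposition 3, with $p=0$, $m=l$ and the list $F^0=(z_1/2,\dots,z_d/2)$ of the halved coordinates. Apply Lemma 6 $l$ times. A *branch* is a sequence of configurations $(V_k,F^k)_{0\le k\le l}$, each a successor of the previous one. Their complexities satisfy
$$n_k\le d+2k,\qquad\nu_k\le d(L_1+1)^k,\qquad D_{k+1}\le(n_k\nu_kL)^{O(1)}D_k.$$
Hence $n_k\le3d$, $\nu_k\le r^{O(d^2)}$ and $D_k\le\delta\,r^{O(d^3)}$. The number of branches is at most $\prod_kD_k^{O(d)}$, which is moderate.

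For a given branch, let $B$ be the set of steps of kind (b), and let $p$ be its cardinality. We write $t_k=x_{l+1-k}$ for the coordinate removed at step $k$, and $s_k$ for the function $s$ on $V_k$. The base coordinates of $V_l$ are $\lambda_1,\dots,\lambda_p$. If $p\ge1$, let $\Delta$ be the polynomial given by Proposition 2 for $(V_l,F^l)$.

### Avoiding the discriminant

Fix a generic point $z^0\in V\cap[-2,2]^d$ ; it is admissible. Given a rational $\vartheta\in]0,1]^l$, apply Lemma 6 repeatedly, with $v=\vartheta_k$ whenever step $k$ is of kind (b). We get a branch, which depends on $\vartheta$, admissible points $z^k\in V_k$, and numbers $v_k\in[-1,1]$.

**Claim.** *There are moderate numbers $T$ and $1/\eta$, independent of $z^0$, and a point $\vartheta\in\{1/T,\dots,1\}^l$, for which either $p=0$ or $\Delta$ has no zero in $P(\lambda(z^l),\eta)$.*

**Proof :** To each branch with $p\geq1$ we associate an étale system with base coordinates $(\vartheta_k)_{k\in B}$ and unknowns $z^1,\dots,z^l$, the point $z^0$ being fixed. Its equations say, for each $k$, that :

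- $z^k$ satisfies the equations of $V_k$ ;
- the base coordinates common to $V_{k-1}$ and $V_k$ agree at $z^{k-1}$ and $z^k$ ;
- $t_k(z^{k-1})=t_k(z^k)+\vartheta_ks_k(z^k)$, if $k\in B$.

This system is square, block triangular and of moderate size. It is étale at the sequences constructed above. For $k\notin B$ this is because $V_k$ is étale. For $k\in B$ it follows from property 3, since $1+\vartheta_k\partial_ts_k\in[\frac12,\frac32]$.

Apply Lemma 1 to the functions $\lambda_i(z^l)$ and $\Delta(\lambda(z^l))$ on this system. Let $H(\vartheta)$ be the product of the resulting polynomials, over all these functions and all the branches. Its degree has a moderate bound independent of $z^0$. Choose $T$ and $\vartheta$ by Lemma 2, and consider the branch and the points constructed from this $\vartheta$.

The germ $(\vartheta_k)_{k\in B}\mapsto\log\lambda$ extends holomorphically to a polydisc of radius $1/K$. By Lemma 1 and Cauchy's inequalities, its first and second derivatives are moderate on a polydisc four times smaller.

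The coordinate $\lambda_i$ created at step $k$ depends only on $\vartheta_1,\dots,\vartheta_k$. At the centre,
$$\left|\frac{\partial\log\lambda_i}{\partial\vartheta_k}\right|=\frac{|s_k\,\partial_t\log\lambda_i|}{1+\vartheta_k\partial_ts_k}\ge\frac1K.$$
So the Jacobian matrix is triangular, and its inverse has moderate norm. By the inverse function theorem with these bounds, the image of the polydisc under $\lambda$ contains $P(\lambda(z^l),\eta)$, with $1/\eta$ moderate.

In particular $\Delta\circ\lambda$ is not identically zero. By Lemma 1 it has no zero on the polydisc. $\square$

### Construction of the parametrization

Take $\vartheta$ as in the Claim. Proposition 2 gives monomial coordinates $u$ on $V_l$ near $z^l$, with $u(z^l)\in]0,1]^p$. Let $\psi_l$ be the inverse germ. If $p=0$, it is just the point $z^l$. The derivatives of order $j\le r$ of $F^l\circ\psi_l$ are at most $K^j$.

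Given a germ $\psi_k$ into $(V_k,z^k)$, let $\phi$ be the germ of property 2 in Lemma 6. If step $k$ is of kind (a), put $\psi_{k-1}=\phi$. It has one more variable $w_k$, with base value $v_k$. If the step is of kind (b), put $\psi_{k-1}=\phi(\cdot,\vartheta_k)$.

The germ $\psi_0$ has $p+(l-p)=l$ variables. It is based at a point of $[-1,1]^l$, where its value is $z^0$. By property 2, the derivatives of order $j\le r$ of $F^0\circ\psi_0=\psi_0/2$ at this point are at most $42^lK^j$. These are the required bounds.

It remains to define $Z$. Its base coordinates are $u$ and $(w_k)_{k\notin B}$, and its unknowns are $z^l,\dots,z^0$. Its equations are :

- the equations of each $V_k$ ;
- the relations $c_i\lambda(z^l)^{\gamma_i}=u_i^M$ ;
- the equality at $z^{k-1}$ and $z^k$ of their common base coordinates ;
- the relations $t_k(z^{k-1})=t_k(z^k)+w_ks_k(z^k)$, with $w_k=\vartheta_k$ for $k\in B$.

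These equations give the base coordinates of $z^l$ in terms of $u$, and then those of each $z^{k-1}$ in terms of $z^k$ and $w_k$. So the system is square, and it is étale at the point $\zeta$ which we have constructed. It has moderate size. Let $\Phi$ be the projection onto $z^0$. In the base coordinates, the germ of $\Phi$ at $\zeta$ is $\psi_0$.

The system $Z$ depends only on the branch, on $\vartheta\in\{1/T,\dots,1\}^l$ and on the monomial coordinates. The number of such choices is moderate. This proves Proposition 3, and with it Theorem 1. $\square$
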